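\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Pf}{{\sc Proof}. }
\newcommand{\EPf}{\hbox{}\hfill$\Box$\vspace{.5cm}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\X}{{\bf X}}

\begin{document}
\title{A short proof of the five term relation\\ for the CR volume function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Falbel's theorem that the volume of cross-ratio
structures, and in particular of spherical CR tetrahedra, satisfies a five
term relation. A compatible structure on five points gives rise to a second
one, for which the error in the relation is $-4$ times the original error.
The error is bounded, so it is zero.
\end{abstract}

\section{Introduction}

Five points of $\C P^1$ span five ideal hyperbolic tetrahedra whose signed
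volumes cancel. This is the five term relation for the Bloch-Wigner
dilogarithm $D$. Falbel \cite{F} extended it to tetrahedra carrying an
independent cross-ratio at each vertex, a class which contains the generic
quadruples of points of the CR sphere $S^3$. The volume of such a tetrahedron
is a sum of four values of $D$, and the relation holds whenever the five
tetrahedra are compatible along edges and faces (Theorem 5.2 in \cite{F}).
The invariants constructed in \cite{FW} and \cite{BFG} rest on this theorem,
and both papers refer to \cite{F} for the proof.

Our aim is to prove the theorem, under the same hypotheses, without solving
the compatibility equations and without realizing them geometrically.

The proofs we know have two steps. First, the classical relation is applied
at each vertex, which reduces the twenty dilogarithms to five. Then the
remaining five are shown to cancel. The second step is the harder one. In
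\cite{F} it is done by parametrising the seven dimensional space of compatible
structures, substituting, and recognizing one more five term relation. For
flags in $\C P^2$ there is a geometric argument, due to Goncharov
\cite{Go1,Go2} and developed for flags in any dimension in \cite{DGG} and
\cite{BBI}. One projects five points of the plane from each of them in turn,
and constructs five points on a line which have the resulting cross-ratios.
To deduce Falbel's theorem in this way one must also show that every
compatible structure comes from five flags.

We keep the first step and dispense with the second. The idea is that the
terms left over at the vertices are again the cross-ratios of a compatible
structure. Its edge conditions are the face conditions of the original
structure, and its face conditions follow from the original edge conditions.
The first step can therefore be repeated indefinitely. Each repetition
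multiplies the error by $-4$, and this is impossible for a nonzero error
because $D$ is bounded. Playing a functional equation against a bound is an
old device (compare the Herglotz trick in \cite{AZ}), but we have not seen it
used for this relation.

The whole proof consists of Proposition \ref{prop:derived} and the summation
in Theorem \ref{thm:main}. The last section recalls why the theorem applies
to $S^3$.

\section{Tetrahedra with cross-ratio structures}

The definitions are those of \cite{F}. Throughout, different letters among
$i,j,k,l,m$ stand for different indices.

\begin{dfn}
A cross-ratio structure $\X$ on points $p_1,\dots,p_n$ assigns a number
$(ijkl)=\X(p_i,p_j,p_k,p_l)\in\C\setminus\{0,1\}$ to each ordered quadruple
of distinct points, in such a way that
\begin{equation}\label{eq:sim}
(ijkl)(ijlk)=1,\qquad (ijkl)+(ikjl)=1.
\end{equation}
\end{dfn}

Given the first equation, the second is equivalent to the similarity relation
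$(ijkl)=1/(1-(iljk))$ of \cite{F}. If $z=(ijkl)$, then $(iklj)=1/(1-z)$ and
$(iljk)=1-1/z$, so that
\begin{equation}\label{eq:triangle}
(ijkl)(iklj)(iljk)=-1.
\end{equation}

\section{Configurations of five points}

From now on $\{i,j,k,l,m\}=\{1,2,3,4,5\}$.

\begin{dfn}
A cross-ratio structure on five points is compatible if it satisfies, for all
orderings of the indices, the edge conditions
\begin{equation}\label{eq:edge}
(ijkl)(ijlm)(ijmk)=1
\end{equation}
and the face conditions
\begin{equation}\label{eq:face}
(kjlm)(ljmk)(mjkl)=(kilm)(limk)(mikl).
\end{equation}
\end{dfn}

These are the conditions of Section 4 in \cite{F}. We have rearranged the
first using (\ref{eq:sim}) and exchanged the letters $i$ and $m$ in the second.

Let $\X$ be compatible and put $x=(ijkl)$, $y=(ijkm)$. By (\ref{eq:sim}) and
(\ref{eq:edge}),
\begin{equation}\label{eq:xy}
(ijlm)=\frac{y}{x},\qquad (iklm)=\frac{(ikjm)}{(ikjl)}=\frac{1-y}{1-x}.
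\end{equation}
Define a new function $\X'(p_j,p_k,p_l,p_m)=[jklm]$, where $i$ is the missing
index, by
\begin{equation}\label{eq:derived}
[jklm]=\frac{(iklm)}{(ijlm)}=\frac{1-y^{-1}}{1-x^{-1}}.
\end{equation}

\begin{prop}\label{prop:derived}
If $\X$ is a compatible cross-ratio structure, then so is $\X'$.
\end{prop}
\Pf Exchanging $l$ and $m$ inverts the first quotient in (\ref{eq:derived}),
so $[jklm][jkml]=1$. Exchanging $k$ and $l$ replaces $(x,y)$ by $(1/x,y/x)$, so
$$
[jklm]+[jlkm]=\frac{x(1-y)}{y(1-x)}+\frac{y-x}{y(1-x)}=1.
$$
Both summands are nonzero, hence neither equals $1$. Thus $\X'$ is a
cross-ratio structure. Its edge conditions follow from (\ref{eq:face}):
$$
[ijkl][ijlm][ijmk]=\frac{(mjkl)(kjlm)(ljmk)}{(mikl)(kilm)(limk)}=1.
$$
Finally, by (\ref{eq:edge}) and (\ref{eq:triangle}),
$$
[kjlm][ljmk][mjkl]=\frac{(ijlm)(ijmk)(ijkl)}{(iklm)(ilmk)(imkl)}=\frac{1}{-1}.
$$
This holds for every ordering, so both sides of each face condition for $\X'$
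are equal to $-1$.
\EPf

\section{Dilogarithm and volume}

We use three classical facts about the Bloch-Wigner function
$D(z)={\rm Im}\,{\rm Li}_2(z)+\arg(1-z)\log|z|$ (see \cite{Z}, Chapter I,
Section 3). It extends continuously to $\C P^1$, and is therefore bounded. It
has the symmetries
\begin{equation}\label{eq:sym}
D(1/z)=D(1-z)=-D(z).
\end{equation}
For distinct $x,y\in\C\setminus\{0,1\}$ it satisfies
\begin{equation}\label{eq:abel}
D(x)-D(y)+D\left(\frac{y}{x}\right)-D\left(\frac{1-y}{1-x}\right)
+D\left(\frac{1-y^{-1}}{1-x^{-1}}\right)=0.
\end{equation}
We write $D(ijkl)$ and $D[ijkl]$ for its values at $(ijkl)$ and $[ijkl]$.

\begin{dfn}[\cite{F}]
The volume of the simplex $[p_i,p_j,p_k,p_l]$ is
$$
{\cal D}_{ijkl}=D(ijkl)+D(jilk)+D(klij)+D(lkji).
$$
\end{dfn}

\begin{thm}[Falbel]\label{thm:main}
For every compatible cross-ratio structure on five points,
\begin{equation}\label{eq:main}
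{\cal D}_{1234}-{\cal D}_{1235}+{\cal D}_{1245}-{\cal D}_{1345}
+{\cal D}_{2345}=0.
\end{equation}
\end{thm}
\Pf Consider the sum
$$
S(\X)=\sum \epsilon(i,j,k,l,m)\,D(ijkl)
$$
over the $120$ permutations of $(1,2,3,4,5)$, where $\epsilon$ is the
signature. By (\ref{eq:sim}) and (\ref{eq:sym}), $D(ijkl)$ is alternating in
$j,k,l$. The six terms with given $i$ and $m$ are therefore equal. The
definition of ${\cal D}$ takes one even reordering of the simplex for each
first vertex, so $S(\X)$ is six times the left side of (\ref{eq:main}).

By (\ref{eq:xy}) and (\ref{eq:derived}), relation (\ref{eq:abel}) for
$x=(ijkl)$ and $y=(ijkm)$ reads
\begin{equation}\label{eq:vertex}
D(ijkl)-D(ijkm)+D(ijlm)-D(iklm)+D[jklm]=0.
\end{equation}
Here $x\neq y$ because $(ijlm)\neq 1$. The sign of each term is the signature
of the permutation which moves the omitted index to the end of $(i,j,k,l,m)$.
Multiplying by $\epsilon(i,j,k,l,m)$ and summing, we obtain
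\begin{equation}\label{eq:four}
4S(\X)+S(\X')=0.
\end{equation}
By Proposition \ref{prop:derived} we may iterate, and so $(-4)^nS(\X)$ is the
value of $S$ at a cross-ratio structure for every $n\geq 0$. Since
$|S|\leq 120\sup|D|<\infty$, we conclude that $S(\X)=0$.
\EPf

{\bf Remarks}
\begin{enumerate}
\item In the arXiv version of \cite{F}, the third simplex in the statement is
printed as $[p_1,p_2,p_3,p_4]$. The formal sum in Section 4 of that paper
shows that $[p_1,p_2,p_4,p_5]$ is meant, as in (\ref{eq:main}).

\item The proof also gives the relation in the pre-Bloch group
${\cal P}(\C)$, which is the form used in \cite{FW,BFG}. This group is torsion
free, and its generators satisfy (\ref{eq:sym}) and (\ref{eq:abel}) (see
\cite{DS,S}). So (\ref{eq:four}) holds there, and only the bound needs a
substitute. We have $[jklm]=[kjml]$ by (\ref{eq:derived}) and (\ref{eq:sim}),
whence $[jklm]=1-[jlkm]=1-[ljmk]=[lmjk]$. The edge conditions for $\X'$ then
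give
$$
\frac{[iklm]}{[ijlm]}=\frac{[lmik]}{[lmij]}=[lmjk]=[jklm],
$$
that is, $\X''=\X'$. Therefore $16S(\X)=-4S(\X)$, and $S(\X)=0$.
\end{enumerate}

\section{CR geometry}

For completeness we check that points of $S^3$ satisfy the hypotheses of the
theorem. The formulae are known (see \cite{F,BFG}).

Identify $S^3$ with the set of null lines of a Hermitian form of signature
$(2,1)$ on $\C^3$. Take five distinct points of $S^3$, no three of them on a
$\C$-circle, and choose lifts $v_1,\dots,v_5$. Put
$h_{ij}=\langle v_j,v_i\rangle$ and $d_{ijk}=\det(v_i,v_j,v_k)$. These numbers
are nonzero for distinct indices, while $h_{ii}=0$. The cross-ratios of the
configuration are
\begin{equation}\label{eq:cr}
(ijkl)=\frac{h_{ik}\,d_{ijl}}{h_{il}\,d_{ijk}}.
\end{equation}
They are independent of the lifts and invariant under $PU(2,1)$.

\begin{prop}
Formula (\ref{eq:cr}) defines a compatible cross-ratio structure. In
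particular the volume of CR tetrahedra satisfies (\ref{eq:main}).
\end{prop}
\Pf The first equation in (\ref{eq:sim}) and the edge conditions are
immediate. Taking the Hermitian product of Cramer's identity
$$
d_{ijk}\,v_l=d_{ljk}\,v_i+d_{ilk}\,v_j+d_{ijl}\,v_k
$$
with $v_i$ and dividing by $h_{il}d_{ijk}$ gives $1=(ikjl)+(ijkl)$. In
particular no cross-ratio equals $1$. Lastly,
$$
(kjlm)(ljmk)(mjkl)=-\frac{h_{kl}h_{lm}h_{mk}}{h_{km}h_{lk}h_{ml}}
$$
does not depend on $j$, which is the face condition.
\EPf

{\bf Remark}: In this situation
$[jklm]=d_{ijl}d_{ikm}/(d_{ijm}d_{ikl})$ is the cross-ratio of the four complex
lines joining $p_i$ to the other points. Thus $\X'$ is the abstract form of the
projected cross-ratio of \cite{Go2}, and (\ref{eq:vertex}) is the classical
relation for these four lines and the complex tangent line at $p_i$.

\end{document}
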